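\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\cN{{\cal N}}
\def\cK{{\cal K}}
\def\cO{{\cal O}}
\def\mf{\mathfrak}

\begin{document}

\begin{center}
{\Large\bf Complete factorization in all Gaiotto-Witten theories\\[1mm]
and its range of validity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the $S^3$ matrix model of a general $\cN=4$ Chern-Simons theory of
Gaiotto-Witten type, with masses, FI parameters and a Wilson loop. Under an
explicit bound on the levels, we prove that it equals the pure Chern-Simons
result times a phase and the matter one-loop determinant evaluated at a single
point. This extends the complete factorization found by Nosaka and Yokoyama for
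$\text{U}(N)_k\times\text{U}(N+M)_{-k}$ to every gauge group and matter content
obeying the fundamental identity. For the massless unitary, orthosymplectic and
exceptional theories we show that, within the s-rule, the bound is necessary as
well as sufficient. In the unitary theory we also find the exact critical mass
below which the regularized integral diverges, and its rate of divergence.
\end{abstract}

\tableofcontents

\section{Introduction}

Chern-Simons-matter theories generically admit at most $\cN=3$ supersymmetry.
Gaiotto and Witten \cite{GW} found that this is enhanced to $\cN=4$ when the gauge
algebra and the hypermultiplets form the even and odd parts of a Lie
superalgebra. Their theories are the building blocks of the models with twisted
hypermultiplets \cite{HLLLP}, including the ABJM theory \cite{ABJM}. Localization
reduces the partition functions on $S^3$ to matrix models \cite{KWY}, but these
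can rarely be evaluated in closed form at finite rank.

Nosaka and Yokoyama \cite{NY1} discovered one such case. For
$\text{U}(N)_k\times\text{U}(N+M)_{-k}$ with one bifundamental hypermultiplet they
obtained a product of two pure Chern-Simons partition functions and a factor
shaped like the matter one-loop determinant. They called this {\it complete
factorization}. Their computation assumes convergence and uses delta functions
with complex arguments, which they justify for $2N+M-2<|k|$ under a further
assumption amounting to $N+3M/2<2$. They proposed to define the integral as a
limit from complex levels, and left open whether this gives their formula. They
later matched the inequality $2N+M-2<|k|$ with the spectrum of monopole operators
\cite{NY2}.

Kubo \cite{Kubo} extended the factorization to a class of longer unitary quivers,
using the operator formalism of \cite{MP} (see also \cite{Assel}) and again
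complex delta functions. More recently Santilli \cite{Santilli} conjectured, and
checked in many examples, that $\cN=4$ Chern-Simons-matter partition functions are
sums of twisted traces weighted by pure Chern-Simons partition functions. We know
of no closed formula for a general Gaiotto-Witten theory, and of no determination
of when the regularized integral has a limit.

In this paper we address both questions and obtain the following results.
\begin{itemize}
\item Complete factorization holds in every Gaiotto-Witten theory, with any Wilson
loop, under the bound \eqref{bound}. The formula is \eqref{main}. It follows from
an identity \eqref{exact} which is exact at complex levels, so that every integral
we use converges absolutely.
\item For $\mf{gl}(N|N+M)$, $\mf{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$,
within the s-rule, the regularized massless partition function diverges whenever
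the bound fails.
\item For the unitary theory within the s-rule, the limit from the levels
$\pm k+i\epsilon$ exists if and only if $|\zeta_1+\zeta_2|>N+M/2-1-k/2$, where
$\zeta_{1,2}$ are the FI parameters. It then equals the formula of \cite{NY1}.
Otherwise the integral diverges, even where that formula is finite.
\end{itemize}
The mechanism is that a product of one-loop determinants is an eigenfunction of
the Laplacian defined by the Chern-Simons levels. This algebraic fact is not ours.
It is the character version of a theorem of Kostant \cite{Kostant}, and for basic
classical superalgebras it is contained in the denominator identity
\cite{KW,Gorelik}. Our contribution is to turn it into an exact evaluation of the
regularized matrix model and to analyze the limit.

The paper proceeds as follows. In \S\ref{theory} we define the theories and the
regularization. In \S\ref{exactpf} we derive the factorization and give examples.
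In \S\ref{beyond} we determine what happens beyond the bound, and \S\ref{discuss}
contains a discussion. Two appendices supply the determinant formulas and the
one-dimensional asymptotics used in \S\ref{beyond}.

\section{Gaiotto-Witten theories}
\label{theory}

Let $G$ be a compact connected group with Weyl group $W$ and Weyl vector $\rho$,
and let $\mf t$ be the real Cartan subalgebra on which weights are real. The levels
form a non-degenerate invariant symmetric form $K$, real on $\mf t$. We normalize
$K(x,x)=k\sum_ax_a^2$ for $\text{U}(N)_k$ and $\text{SO}(m)_k$, and
$K(x,x)=2k\sum_ax_a^2$ for $\text{USp}(2n)_k$. We write $(\cdot,\cdot)$ for the
inverse form $K^{-1}$ on $\mf t^*$ and $\Box$ for the corresponding Laplacian on
$\mf t$. Both are indefinite in general. Level quantization plays no role below.

The half-hypermultiplets form a complex symplectic representation $(V,\omega)$.
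Let $X_a$ be a $K$-orthonormal basis of $\mf g_{\mathbb C}$ and $C=\sum_aX_a^2$.
The theory is of Gaiotto-Witten type if it obeys the fundamental identity \cite{GW}
\begin{equation}
\sum_a\omega(v,X_av)^2=0\qquad\text{for all }v\in V.
\label{FI}
\end{equation}
We allow a real $W$-invariant FI parameter $\zeta\in\mf t^*$, and a mass
$\mathsf m\in\mf{sp}(V)$ which commutes with $G$ and is diagonalizable with real
eigenvalues. The weights of $V$ and their masses come in pairs
$\pm(\beta,\mathsf m_\beta)$. A product over $\beta$ takes one member of each pair,
with multiplicity. With $\sh x=2\sinh\pi x$ and $\ch x=2\cosh\pi x$ we set
\begin{equation}
D(x)=\prod_{\alpha>0}\sh\alpha(x),\qquad
\Phi(x)=\prod_\beta\frac1{\ch(\beta(x)+\mathsf m_\beta)},\qquad R=D\Phi .
\end{equation}

Our starting point is the localization formula \cite{KWY} with a Wilson loop of
highest weight $\lambda$ and character $\chi_\lambda(x)=\tr_\lambda e^{2\pi x}$,
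\begin{equation}
Z_\lambda(\cK)=\frac1{|W|}\int_{\mf t}dx\,
e^{i\pi\cK(x,x)+2\pi i\zeta(x)}\chi_\lambda(x)D(x)^2\Phi(x).
\label{loc}
\end{equation}
The measure gives unit volume to a cell of the cocharacter lattice. At the
physical value $\cK=K$ the integrand typically grows exponentially. Following the
proposal of \cite{NY1}, which adapts \cite{KWY2}, we take $\cK$ to be a complex
$W$-invariant form with $\im\cK>0$, so that \eqref{loc} converges absolutely. We
then let $\cK\to K$ non-tangentially, meaning that $\|\cK-K\|$ is bounded by a
constant times the smallest eigenvalue of $\im\cK$. Adding $i\epsilon$ to every
level is one such limit.

\section{Exact partition function}
\label{exactpf}

The Weyl character formula reads
$\chi_\lambda D=\sum_w\text{sgn}(w)e^{2\pi w(\lambda+\rho)(x)}$. Since $R$ is
antisymmetric under $W$, all terms contribute equally to \eqref{loc}, and
\begin{equation}
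Z_\lambda(\cK)=\int_{\mf t}dx\,e^{i\pi\cK(x,x)+2\pi p(x)}R(x),
\qquad p=\lambda+\rho+i\zeta .
\label{reduced}
\end{equation}
We compute this Gaussian transform by means of a differential equation for $R$.

\subsection{Laplace equation for the one-loop determinants}

Let us show that the fundamental identity implies
\begin{equation}
\Box R=4\pi^2c\,R,\qquad c=(\rho,\rho)-\frac18\tr_VC .
\label{laplace}
\end{equation}
The function $\Phi$ is the value at $g=e^{2\pi x}$ of the class function
$\Phi(g)=\det_V(1+\gamma)^{-1/2}$, where $\gamma=ge^{2\pi\mathsf m}$. This is
holomorphic near such points, since $\gamma$ has positive eigenvalues there.
Introduce the Cayley transform $A=(\gamma-1)(\gamma+1)^{-1}\in\mf{sp}(V)$. Along
$ge^{tX}$, using $\tr X=0$, we have
\begin{equation}
\partial_t\log\Phi=-\frac14\tr(AX),\qquad \partial_tA=\frac12(1+A)X(1-A).
\end{equation}
Differentiating once more and summing over $X=X_a$, we find the action of the
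Casimir operator,
\begin{equation}
\frac{C\Phi}{\Phi}=-\frac18\tr_VC
+\frac1{16}\sum_a\Bigl[(\tr AX_a)^2+2\tr(AX_aAX_a)\Bigr].
\label{casimir}
\end{equation}
Let $\Omega$ be the matrix of $\omega$. The matrices $\Omega X_a$ and
$B=A\Omega^{-1}$ are symmetric, and Wick's formula gives
\begin{equation}
\Bigl(B^{ij}\frac{\partial^2}{\partial v^i\partial v^j}\Bigr)^2(v^T\Omega X_av)^2
=8\Bigl[(\tr AX_a)^2+2\tr(AX_aAX_a)\Bigr].
\end{equation}
Hence the last term of \eqref{casimir} vanishes by \eqref{FI}. Finally, on class
functions $C$ acts through its radial part
$D^{-1}\bigl(\Box/4\pi^2-(\rho,\rho)\bigr)D$ \cite{Helgason}. This gives
\eqref{laplace} at regular points of $\mf t$, and so everywhere by continuity.

\subsection{Complete factorization}
\label{factor}

For a complex symmetric form $\Sigma$ on $\mf t^*$ with $\re\Sigma>0$, and any
complex point $y$, define the Gaussian average
\begin{equation}
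H_\Sigma f(y)=(\det\Sigma)^{-1/2}\int_{\mf t}dx\,e^{-\pi\Sigma^{-1}(x-y,x-y)}f(x).
\end{equation}
The square root is continued from real $\Sigma$. The integral converges absolutely
for $f$ of at most exponential growth, which includes $R$ and all its derivatives.
Completing the square in \eqref{reduced} gives
\begin{equation}
Z_\lambda(\cK)=\det(i\cK^{-1})^{1/2}e^{i\pi\cK^{-1}(p,p)}H_{i\cK^{-1}}R(y_\cK),
\qquad y_\cK=i\cK^{-1}p .
\end{equation}

Now put $S=i(\cK^{-1}-K^{-1})$, and interpolate between $S$ and $i\cK^{-1}$ by
$\Sigma_\tau=S+i\tau K^{-1}$ with $0\le\tau\le1$. The real part
\begin{equation}
\re\Sigma_\tau=\re S=\cK^{-1}(\im\cK)\bar\cK^{-1}>0
\label{reS}
\end{equation}
does not depend on $\tau$. We may therefore differentiate under the integral, use
the heat equation for the kernel and integrate by parts. By \eqref{laplace},
\begin{equation}
\partial_\tau H_{\Sigma_\tau}R=\frac i{4\pi}H_{\Sigma_\tau}\Box R
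=i\pi c\,H_{\Sigma_\tau}R .
\end{equation}
Integrating over $\tau$ we obtain
\begin{equation}
Z_\lambda(\cK)=\det(i\cK^{-1})^{1/2}\,e^{i\pi[c+\cK^{-1}(p,p)]}\,H_SR(y_\cK).
\label{exact}
\end{equation}
This identity involves no approximation and no restriction on ranks or levels. The
oscillating Gaussian has been traded for one whose width $S$ vanishes with the
regulator. Its center tends to the complex point $y=iK^{-1}p$.

To take the limit, assume that
\begin{equation}
|(\beta,\lambda+\rho)|<\frac12\qquad\text{for all weights $\beta$ of $V$}.
\label{bound}
\end{equation}
The convex open set $\{b\in\mf t:|\beta(b)|<1/2\text{ for all }\beta\}$ then
contains $0$, $\im y$ and, for $\cK$ near $K$, also $\im y_\cK$. The function
$R(x+ib)$ is holomorphic for $b$ in this set, and it is exponentially bounded in
$x$, locally uniformly in $b$. By Cauchy's theorem we can move the contour so that
it passes through $y_\cK$. Writing $S=\sigma\hat S$ with $\sigma=\|S\|$, we get
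\begin{equation}
H_SR(y_\cK)=(\det\hat S)^{-1/2}\int_{\mf t}du\,
e^{-\pi\hat S^{-1}(u,u)}R(y_\cK+\sqrt\sigma\,u).
\end{equation}
In a non-tangential limit $\sigma=\cO(\|\cK-K\|)$, and \eqref{reS} shows that
$\re\hat S$ stays bounded below. The kernel is thus dominated by a fixed Gaussian,
and its integral is one. Dominated convergence gives $H_SR(y_\cK)\to R(y)$.

We conclude that under the condition \eqref{bound} the limit
$Z_\lambda=\lim_{\cK\to K}Z_\lambda(\cK)$ exists and is completely factorized:
\begin{equation}
\boxed{\;Z_\lambda=e^{-\frac{i\pi}8\tr_VC}\,
Z^{\text{(CS)}}_\lambda\,Z^{\text{(mat)}}_\lambda,\qquad
Z^{\text{(mat)}}_\lambda=\prod_\beta
\frac1{2\cos\pi\bigl[(\beta,\lambda+\rho+i\zeta)-i\mathsf m_\beta\bigr]}.\;}
\label{main}
\end{equation}
Here
\begin{equation}
Z^{\text{(CS)}}_\lambda=\frac{e^{\frac{i\pi}4\text{sign}(K)}}{\sqrt{|\det K|}}\,
e^{i\pi[(\rho,\rho)+(p,p)]}\prod_{\alpha>0}2i\sin\pi(\alpha,\lambda+\rho)
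\end{equation}
is the result for $V=0$, that is, for pure Chern-Simons theory, and
$\text{sign}(K)$ is the signature. The derivation did not use the classification
of Lie superalgebras, nor does it require the superalgebra to be simple.

\subsection{Examples}

Table~\ref{tab} lists the main families, with $\lambda=0$ and $\mathsf m=0$. The
matter is a bifundamental hypermultiplet in the first row. In the other rows it is
a half-hypermultiplet in $({\bf m},{\bf 2n})$, $({\bf2},{\bf2},{\bf2})$,
$({\bf8},{\bf2})$ and $({\bf7},{\bf2})$. By the {\it s-rule} we mean the condition
\begin{equation}
|(\alpha,\rho)|<1\qquad\text{for all roots $\alpha$ of $G$},
\label{srule}
\end{equation}
which ensures $Z_0^{\text{(CS)}}\ne0$. For unitary groups at integer level it is
the usual $N+M\le k$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
superalgebra & gauge group & bound \eqref{bound} & s-rule \eqref{srule}\\ \hline
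$\mf{gl}(N|N+M)$ & $\text{U}(N)_k\times\text{U}(N+M)_{-k}$ & $k>2N+M-2$ & $k>N+M-1$\\
$\mf{osp}(m|2n)$ & $\text{SO}(m)_k\times\text{USp}(2n)_{-k/2}$ & $k>m+2n-2$ & $k>\max(2n,m-3)$\\
$D(2,1;\alpha)$ & $\prod_{i=1}^3\text{SU}(2)_{k_i}$, $\sum_ik_i^{-1}=0$ & $\min|k_i|>2$ & $\min|k_i|>1$\\
$F(4)$ & $\text{Spin}(7)_{3k}\times\text{SU}(2)_{-2k}$ & $k>2$ & $k>4/3$\\
$G(3)$ & $(G_2)_{4k}\times\text{SU}(2)_{-3k}$ & $k>7/6$ & $k>3/4$
\end{tabular}
\caption{We take $k>0$, $N,n\ge1$, $M\ge0$ and $m\ge2$. For $\mf{osp}(1|2n)$ the
function $R$ is entire, and \S\ref{factor} applies without any bound.}
\label{tab}
\end{table}

In the unitary theory the components of $\rho$ are $\rho_a=\frac{N+1}2-a$ and
$\rho'_j=\frac{N+M+1}2-j$. The bifundamental weights give
$(\beta,p)=(\rho_a+\rho_j'+i\zeta_1+i\zeta_2)/k$, and $\tr_VC=-2MN(N+M)/k$. Hence
\begin{equation}
c+(\rho,\rho)=-\frac{M\bigl(2N^2-N(N+M)+2(N+M)^2-2\bigr)}{12k},
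\end{equation}
and \eqref{main} reproduces the formula of \cite{NY1}, including its $k$-dependent
phase.

For the other families we set $\zeta=0$ and abbreviate $[t]=2\cos\pi t$. Evaluating
the weights of $V$ on $K^{-1}\rho$ gives
\begin{align}
\mf{osp}(m|2n):\quad&\frac1{Z_0^{\text{(mat)}}}=\prod_{j=1}^n\Bigl[\frac jk\Bigr]^{m-2\lfloor m/2\rfloor}
\prod_{a=1}^{\lfloor m/2\rfloor}\Bigl[\frac{m/2-a+j}k\Bigr]\Bigl[\frac{m/2-a-j}k\Bigr],\\
D(2,1;\alpha):\quad&\frac1{Z_0^{\text{(mat)}}}=[0]\prod_{i=1}^3\Bigl[\frac1{k_i}\Bigr],\label{D21}\\
F(4):\quad&\frac1{Z_0^{\text{(mat)}}}=\prod_{u=0,1,2,2,3,3,5,6}\Bigl[\frac u{6k}\Bigr],\\
G(3):\quad&\frac1{Z_0^{\text{(mat)}}}=\prod_{u=1,2,2,3,3,6,7}\Bigl[\frac u{12k}\Bigr].\label{G3}
\end{align}
The largest argument in each line gives the bound in Table~\ref{tab}. For instance,
the $D(2,1;\alpha)$ theory has
$|Z_0|=\frac12\prod_i(2|k_i|)^{-1/2}\tan(\pi/|k_i|)$.

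\subsection{Supergroup Wilson loops}

Let $U$ be a finite-dimensional irreducible module, of highest weight $\Lambda$,
over one of the superalgebras in Table~\ref{tab}, and keep $\mathsf m=0$. We insert
its character $\chi_U$ in place of $\chi_\lambda$, as for the supergroup Wilson
loops of \cite{DT}. Let $\rho_s$ be the Weyl vector of the superalgebra. The
standard Casimir argument (see \cite{KW}) shows that, in the positive chamber,
$R\chi_U$ is a convergent series of exponentials $e^{2\pi(\nu+\rho_s)(x)}$ with
$(\nu+\rho_s,\nu+\rho_s)=(\Lambda+\rho_s,\Lambda+\rho_s)$. The trivial module gives
$c=(\rho_s,\rho_s)$. By analyticity $R\chi_U$ therefore satisfies \eqref{laplace}
with $c$ replaced by $c+(\Lambda,\Lambda+2\rho_s)$. It is antisymmetric under $W$
and has no poles besides those of $R$. Repeating \S\ref{factor} with
$p=\rho+i\zeta$ yields
\begin{equation}
Z[\chi_U]=e^{i\pi(\Lambda,\Lambda+2\rho_s)}\,
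\chi_U\bigl(iK^{-1}(\rho+i\zeta)\bigr)\,Z_0 .
\end{equation}
This requires only the bound \eqref{bound} for $\lambda=0$, however large $U$ is.

\section{Divergence beyond the bound}
\label{beyond}

In this section we consider the theories of Table~\ref{tab} with $\lambda=0$ and
$\mathsf m=0$, and assume the s-rule. We add $i\epsilon$ to every level and denote
the partition function by $Z(\epsilon)$. We shall prove that at $\zeta=0$
\begin{equation}
Z(\epsilon)\text{ converges as }\epsilon\downarrow0\text{ if \eqref{bound} holds,
and }|Z(\epsilon)|\to\infty\text{ if it fails.}
\label{iff}
\end{equation}
The first half was shown above. The prefactor in \eqref{exact} has a finite
non-zero limit, so it remains to study $H_SR(y_\cK)$. Here $y_\cK=y+\cO(\epsilon)$
and $S=\epsilon S_0+\cO(\epsilon^2)$ with $S_0>0$. On each gauge factor $S$ is
proportional to $(\cdot,\cdot)$. We write $f\asymp g$ when $|f/g|$ is bounded above
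and below by positive constants as $\epsilon\downarrow0$.

\subsection{Unitary theory and the critical mass}
\label{unitary}

For the unitary theory we keep the FI parameters and prove a more precise
statement. In this subsection let
\begin{equation}
\zeta=\zeta_1+\zeta_2,\qquad \zeta_c=N+\frac M2-1-\frac k2,\qquad L=\zeta_c-|\zeta| .
\end{equation}
If $|\zeta|>\zeta_c$, then $Z(\epsilon)$ tends to \eqref{main}. If
$|\zeta|\le\zeta_c$, then
\begin{equation}
Z(\epsilon)\asymp\epsilon^{-r}\exp\Bigl(\frac\pi\epsilon\sum_{\ell=0}^{r-1}
\bigl[(\zeta_c-2\ell)^2-\zeta^2\bigr]\Bigr),\qquad r=1+\Bigl\lfloor\frac L2\Bigr\rfloor .
\label{rate}
\end{equation}

To derive this, write $x=(\mu,\nu)$ and express $R$ as the determinant
\eqref{CVu}. Each term of the determinant is a product of functions of disjoint
sets of variables, and $S$ is diagonal. Hence $H_S$ acts entry by entry. The $M$
Vandermonde rows converge to their values at $y$. The entry $(a,j)$ of the Cauchy
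block becomes $h_s\varphi(t_\epsilon)$, where $h_s$ is the one-dimensional average
of \S\ref{oned} and
\begin{equation}
\varphi(t)=\frac{e^{\pi Mt}}{\ch t},\qquad s=\frac{2\epsilon}{k^2+\epsilon^2},\qquad
t_\epsilon=\frac{-\zeta+i(\rho_a+\rho_j')}k+\cO(\epsilon).
\end{equation}
The s-rule gives $|\rho_a+\rho_j'|<k$, so \S\ref{oned} applies. By \eqref{conv},
the entry converges to its value at $y$ unless $|\rho_a+\rho'_j|\ge k/2+|\zeta|$.
If $L<0$ this never happens, which proves the first claim.

Suppose $L\ge0$. The divergent entries fill two corners of the Cauchy block. They
are the cells with $d\le L$, where $d=a+j-2$ in the upper left corner and
$d=(N-a)+(N+M-j)$ in the lower right corner. By \eqref{div} such an entry behaves as
\begin{equation}
h_s\varphi(t_\epsilon)\asymp\epsilon^{-1/2}e^{\pi w(d)/2\epsilon},\qquad
w(d)=(\zeta_c-d)^2-\zeta^2 .
\end{equation}
We extend $w$ by zero to $d>L$, and give weight zero to all cells outside the
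corners. The function $w$ is convex, and on $[0,L]$ it is strictly convex and
strictly decreasing. The s-rule implies $L<(N-1)/2$, so the two corners share no
row and no column.

We claim that the terms of largest total weight are exactly those containing all
the diagonal cells $(a,a)$ with $2(a-1)<L$, together with their mirror images in
the other corner. Indeed, let $(a,a)$ be the first such cell that a term misses.
The term then contains $(a,a+e)$ and $(a+e',a)$ with $e,e'\ge1$. Replace these by
$(a,a)$ and $(a+e',a+e)$. With $d=2(a-1)$ the weight increases by at least
\begin{equation}
w(d)+w(d+e+e')-w(d+e)-w(d+e')>0 .
\end{equation}
If $a+e'$ is a Vandermonde row, it increases by $w(d)-w(d+e)>0$. No cell of the
other corner is removed, and the same argument applies to that corner. Once all
these diagonal cells are present, the remaining cells have weight zero. This proves
the claim, and all other terms are exponentially smaller.

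The minor complementary to these cells has convergent entries, with one exception.
When $L$ is an even integer, its two corner cells have $d=L$ and grow as
$\epsilon^{-1/2}$, so the terms containing both of them dominate. In either case
the determinant is asymptotic, up to sign, to the product of $r$ diagonal entries
from each corner times the complementary minor.

Deleting these rows and columns turns $\rho_a,\rho'_j$ into the Weyl vector of
$\text{U}(N-2r)\times\text{U}(N+M-2r)$. By \eqref{CVu} the minor therefore
converges to $\pm R(y)$ for this smaller theory. This number is finite because the
entries converge, and it is non-zero by the s-rule. Hence the leading term does not
cancel, and we obtain \eqref{rate}.

As an example take $\text{U}(3)_3\times\text{U}(3)_{-3}$ at $\zeta=0$. The
factorized formula is finite and non-zero, whereas \eqref{rate} gives
$Z(\epsilon)\asymp\epsilon^{-1}e^{\pi/4\epsilon}$. The prescription proposed in
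\cite{NY1} thus does not always reproduce the factorized formula.

We can also say when the level/rank relation of \cite{NY1} is a relation between
limits of integrals. For integer $k>N+M$, the dual theory
$\text{U}(k-N-M)_k\times\text{U}(k-N)_{-k}$ has critical value $-\zeta_c-2$. Both
limits therefore exist if and only if $|\zeta|>\frac12|k-2N-M|-1$.

\subsection{Orthosymplectic theories}

We now set $\zeta=0$ and use the determinant \eqref{CVo}. At the point $y$ we have
$\mu_a=i\rho_a/k$ and $\nu_j=-i\rho'_j/k$, with $\rho_a=m/2-a$ and $\rho_j'=n+1-j$.
Each entry of the Cauchy block is the sum of a function of $\mu_a+\nu_j$ and a
function of $\mu_a-\nu_j$. The s-rule gives
\begin{equation}
|\rho_a-\rho_j'|\le\max\Bigl(n,\frac m2-2\Bigr)<\frac k2,\qquad
\rho_a+\rho'_j<k+\frac12<\frac{3k}2 .
\end{equation}
So the first function always converges, and \S\ref{oned} applies to the second. It
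diverges precisely when $d=a+j-2\le L$, where now $L=(m+2n-2-k)/2$. The bound fails
exactly when $L\ge0$.

There is then a single corner, with weight proportional to $(L-d)^2$. The s-rule
gives $L<m/2-1$ and $L<n+1/2$. Hence $r=1+\lfloor L/2\rfloor$ exceeds neither
$\lfloor m/2\rfloor$ nor $n$, and the first $r$ diagonal cells lie in the Cauchy
block. The exchange argument of \S\ref{unitary} applies as before, with the
Vandermonde rows or columns given weight zero. The determinant is asymptotic to the
product of these $r$ divergent entries times $\pm R(y)$ for
$\mf{osp}(m-2r|2n-2r)$. The last factor is finite, and it is non-zero by the
s-rule. This proves \eqref{iff}.

\subsection{Exceptional theories}
\label{exceptional}

The three exceptional superalgebras have defect one. Their denominator identity
\cite{KW,Gorelik} states that $R$ is a constant multiple of
$\sum_w\text{sgn}(w)\,w\bigl(e^{2\pi\rho_s}/(1+e^{-2\pi\beta})\bigr)$. Here $\beta$
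is an isotropic simple root of a suitable positive system, and $w$ runs over a
subgroup of $W$. We need only the consequence
\begin{equation}
R=\sum_{\beta\ \text{isotropic}}\frac{P_\beta(x)}{\ch\beta(x)},
\end{equation}
where each $P_\beta$ is a finite linear combination of exponentials $e^{2\pi q(x)}$.
The isotropic weights form one $W$-orbit, so $s=S(\beta,\beta)$ is common to all of
them. Completing the square gives
\begin{equation}
H_S\Bigl[\frac{e^{2\pi q}}{\ch\beta}\Bigr](y_\cK)
=e^{\pi S(q,q)+2\pi q(y_\cK)}\,h_s\Bigl[\frac1{\ch}\Bigr]\bigl(\beta(y_\cK)+S(\beta,q)\bigr).
\end{equation}

By \eqref{D21}--\eqref{G3}, the maximum of $(\beta,\rho)$ is attained at a unique
weight $\beta_0$. This weight is isotropic, and $(\beta_0,\rho)<1$ by the s-rule.
If the bound fails, then $(\beta_0,\rho)\ge1/2$. By \eqref{conv} and \eqref{div},
the terms with $\beta\ne\pm\beta_0$ are then of lower order. Put
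$\tau=\beta_0(y_\cK)-i/2$ and sum \eqref{div} over $q$. We obtain
\begin{equation}
H_SR(y_\cK)=\theta\,s^{-1/2}e^{-\pi\tau^2/s}\bigl[P_{\beta_0}(y')+o(1)\bigr],\qquad
y'=y-\frac{\beta_0(y)-i/2}{S_0(\beta_0,\beta_0)}S_0\beta_0 .
\end{equation}
The prefactor diverges, so we only have to show that $P_{\beta_0}(y')\neq0$.

The point $y'$ lies on the hyperplane $\beta_0(x)=i/2$, on which
$P_{\beta_0}=R\ch\beta_0$. The pairs of weights $\pm\gamma\ne\pm\beta_0$ are in
bijection with the pairs of roots $\pm\alpha$ not orthogonal to $\beta_0$, through
$\alpha=\gamma-\beta_0$ for a suitable sign of $\gamma$. Up to the action of $W$
the data are as follows, with $e_1+e_2+e_3=0$ in the last row:
\begin{equation}
\begin{array}{llll}
&\beta_0&\text{paired roots}&\text{other roots}\\ \hline
D(2,1;\alpha)&\delta_1+\delta_2+\delta_3&2\delta_i&\text{none}\\
F(4)&\frac12(e_1+e_2+e_3)+\delta&e_i,\ e_i+e_j,\ 2\delta&e_i-e_j\\
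G(3)&e_1+\delta&e_i,\ e_1-e_2,\ e_1-e_3,\ 2\delta&e_2-e_3
\end{array}
\end{equation}
On the hyperplane each paired root satisfies $\sh\alpha=\pm i\ch\gamma$. Therefore
$P_{\beta_0}$ is there a phase times $\prod\sh\alpha$ over the other roots. These
obey $S_0(\alpha,\beta_0)=0$, so that $\alpha(y')=\alpha(y)=i(\alpha,\rho)$. The
product is non-zero by the s-rule. This completes the proof of \eqref{iff}.

\subsection{Comment on monopole operators}

The bound has a simple physical reading. Take a flux $\mf n=\ell K^{-1}\beta$ along
an isotropic weight, with $\ell$ a positive integer. The Gauss law is solved by
dressing the monopole with $\ell$ scalars whose weight is parallel to $\beta$. The
standard formula \cite{GW2} assigns to this operator the R-charge
\begin{equation}
\Delta=\frac\ell2-\sum_{\alpha>0}|\alpha(\mf n)|+\frac12\sum_\gamma|\gamma(\mf n)|
=\ell\Bigl(\frac12-\max_{w\in W}(w\beta,\rho)\Bigr).
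\end{equation}
The second equality uses the bijection of \S\ref{exceptional}. In the classical
series it also holds, between the weights and the roots not orthogonal to $\beta$.
It gives $|\gamma(\mf n)|=|\alpha(\mf n)|$. Thus \eqref{iff} says that the massless
integral has a limit exactly when these operators have positive R-charge. For the
unitary theory these R-charges were computed in \cite{NY2}.

\section{Discussion}
\label{discuss}

We have shown that complete factorization follows from the fundamental identity,
the same condition that enhances the supersymmetry to $\cN=4$. The identity makes
$R$ an eigenfunction of $\Box$, so that the Fresnel integral evaluates $R$ at the
single point $iK^{-1}(\lambda+\rho+i\zeta)$. The obstruction is a pole of $R$
between this point and the real contour.

The divergent terms in \S\ref{beyond} are narrow Gaussians with complex arguments,
multiplied by the factorized expression of a theory of lower rank. They resemble
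the delta functions found for bad theories without Chern-Simons terms
\cite{GHMPS}. It would be interesting to identify them with singular loci in the
moduli space, and to compare with the decoupled sectors of \cite{Yaakov,NY2}.

Let us note the limits of our analysis. The results of \S\ref{beyond} concern the
families of Table~\ref{tab}, within the s-rule, and the limit in which $i\epsilon$
is added to each level. The critical mass may change for other complex directions
of approach. We have also not treated twisted hypermultiplets. With them the second
factor of $D$ in \eqref{loc} is replaced by another eigenfunction of $\Box$, which
is no longer a finite sum of exponentials. Extending \eqref{exact} to this case may
give a route to the conjecture of \cite{Santilli}.

\appendix

\section{Determinant formulas}

We use the Cauchy-Vandermonde formula
\begin{equation}
\frac{\prod_{a<b}^N(x_a-x_b)\prod_{i<j}^{N+M}(y_i-y_j)}{\prod_{a,j}(x_a+y_j)}
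=\pm\det\begin{pmatrix}\bigl[(x_a+y_j)^{-1}\bigr]_{N\times(N+M)}\\
\bigl[y_j^{\ell-1}\bigr]_{M\times(N+M)}\end{pmatrix}.
\label{CV}
\end{equation}
For the unitary theory, substituting $x_a=e^{2\pi\mu_a}$ and $y_j=e^{2\pi\nu_j}$
gives, as in \cite{NY1},
\begin{equation}
R=\pm\det\begin{pmatrix}
\bigl[e^{\pi M(\mu_a-\nu_j)}/\ch(\mu_a-\nu_j)\bigr]_{N\times(N+M)}\\
\bigl[e^{2\pi(\ell-\frac{M+1}2)\nu_j}\bigr]_{M\times(N+M)}\end{pmatrix}.
\label{CVu}
\end{equation}

For $\mf{osp}(m|2n)$ we substitute $x_a=\ch2\mu_a$ and $y_j=\ch2\nu_j$ (compare
\cite{MS}), exchanging the roles of the two sets if necessary. Then $R$ is the
left-hand side of \eqref{CV} times $\prod_j\sh2\nu_j$ for even $m$, and times
$\prod_a\sh\mu_a\prod_j\sh\nu_j$ for odd $m$. Absorbing these factors into rows and
columns, $R$ becomes up to sign a determinant whose $\lfloor m/2\rfloor\times n$
Cauchy block has the entries
\begin{equation}
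\begin{cases}
\frac12\tanh\pi(\nu_j+\mu_a)+\frac12\tanh\pi(\nu_j-\mu_a)&(m\text{ even}),\\[1mm]
1/\ch(\mu_a-\nu_j)-1/\ch(\mu_a+\nu_j)&(m\text{ odd}).
\end{cases}
\label{CVo}
\end{equation}
Each of the remaining entries is a finite sum of exponentials of one variable.

\section{Asymptotics of the one-dimensional integral}
\label{oned}

Let $f(v)$ be $e^{\pi Mv}/\ch v$ or $\tanh\pi v$. In the strip $|\im v|<3/2$ its
only singularities are simple poles at $\pm i/2$, and it grows at most
exponentially. Define
\begin{equation}
h_sf(t)=s^{-1/2}\int_{-\infty}^\infty dv\,e^{-\pi(v-t)^2/s}f(v).
\end{equation}
Let $s=s_0(1+\cO(s_0))$ with real $s_0\downarrow0$, and let $t_s=t+\cO(s_0)$, where
$t=\xi+i\eta$ and $|\eta|<3/2$. We show that
\begin{equation}
h_sf(t_s)\to f(t)\qquad\text{if }|\eta|<\tfrac12+|\xi|,
\label{conv}
\end{equation}
while for $|\eta|\ge\frac12+|\xi|$
\begin{equation}
h_sf(t_s)=\theta\,\kappa_\pm\,s^{-1/2}e^{-\pi(t_s\mp i/2)^2/s}\,(1+o(1))
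\asymp s_0^{-1/2}e^{\pi[(|\eta|-\frac12)^2-\xi^2]/s_0}.
\label{div}
\end{equation}
Here $\pm$ is the sign of $\eta$ and
$\kappa_\pm=\pm2\pi i\,\text{Res}_{\pm i/2}f\ne0$, which equals $1$ for $f=1/\ch$.
The factor $\theta$ is $1/2$ if $t=\pm i/2$, and $1$ otherwise.

First let $|\eta|\ne1/2$, and move the contour to $\im v=\eta$. The integral along
this line tends to $f(t)$ by dominated convergence. If $|\eta|>1/2$ we also pick up
the residue term $\kappa_\pm s^{-1/2}e^{-\pi(t_s\mp i/2)^2/s}$. Since
$1/s=1/s_0+\cO(1)$, its size is that of the last expression in \eqref{div}. It
tends to zero if $|\eta|<\frac12+|\xi|$, and diverges otherwise.

Next let $|\eta|=1/2$ and $\xi\ne0$. We use the same line, indented toward the real
axis by a semicircle of radius less than $|\xi|/2$ around the pole. On the
semicircle $\re(v-t)^2>0$, so its contribution is exponentially small and
\eqref{conv} follows.

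Finally let $t=\pm i/2$. Shrinking the semicircle gives half of the residue term,
which is of order $s_0^{-1/2}$, plus a principal value. The regular part of $f$
contributes $\cO(1)$ to the latter. With $z=t_s-t=\cO(s_0)$, the polar part
contributes a constant times
\begin{equation}
s^{-1/2}e^{-\pi z^2/s}\int_0^\infty du\,e^{-\pi u^2/s}\,
\frac{2\sinh(2\pi uz/s)}u=\cO(1).
\end{equation}
This proves \eqref{div} with $\theta=1/2$.

\end{document}
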